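\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\spd}{\mathfrak{sp}\,\mathfrak{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hd}{H(\mathfrak{d},\chi,\omega)}
\newcommand{\di}{\mathrm{d}}
\newcommand{\fil}{\mathrm{F}}
\newcommand{\La}{\Lambda}
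\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Irreducible modules over Lie pseudoalgebras of type $H$]
{Irreducible Modules over Primitive Lie Pseudoalgebras of Type $H$: \\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The primitive Lie pseudoalgebras $\Hd$ form the Hamiltonian series in the list of finite simple Lie pseudoalgebras. Bakalov, D'Andrea and Kac classified their finite irreducible modules by determining all singular vectors and all submodules of the tensor modules. We give a short proof of this classification, for all $(\dd,\chi,\omega)$ and every action of the center of the annihilation algebra, which needs neither computation. A degenerate tensor module has a second order endomorphism $Q$ satisfying a quadratic equation, and each of its non-zero submodules contains the image of a non-zero polynomial in $Q$. The two types of degenerate irreducible modules correspond to the quadratic equation having a double root or two distinct roots.
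\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{BDK3}, the third part of the work of Bakalov, D'Andrea and Kac on representations of simple Lie pseudoalgebras. The ground field $\kk$ is algebraically closed and has characteristic zero.

Let $\dd$ be a finite-dimensional Lie algebra and $H$ its universal enveloping algebra. A \emph{Lie pseudoalgebra} is an $H$-module $L$ with an $H$-bilinear map $L\otimes L\to(H\otimes H)\otimes_H L$ subject to versions of skew-symmetry and the Jacobi identity. Modules over $L$ are defined in the same spirit, and \emph{finite} means finitely generated over $H$. By \cite{BDK}, the finite simple Lie pseudoalgebras are built from simple Lie algebras and from four primitive series $W$, $S$, $H$, $K$. Finite irreducible modules were classified in \cite{BDK1} for types $W$ and $S$, and in \cite{BDK2} for type $K$.

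A pseudoalgebra $\Hd$ of type $H$ is given by a trace form $\chi$ and a conformally symplectic form $\omega$ on $\dd$, where $\dim\dd=2N$. Its annihilation algebra is the Poisson algebra of formal power series, which has a one-dimensional center $\kk c$. The tensor modules $\cV(\Pi',U)$ are labelled by a module $\Pi'$ over an extension $\dd'$ of $\dd$ by $\kk c$ and a module $U$ over the symplectic Lie algebra $\spd$. Let $R_0$ be the trivial $\spd$-module and $R_1,\dots,R_N$ the fundamental ones. The classification \cite[Theorem 11.1]{BDK3} says that the finite irreducible $\Hd$-modules are the tensor modules with $\Pi'$, $U$ irreducible and $U\not\simeq R_n$, together with certain images of maps between the \emph{degenerate} tensor modules $\cV(\Pi',R_n)$. If $c$ acts as zero, these are the images of compositions of two differentials of conformally symplectic pseudo de Rham complexes. Otherwise they are the images of single differentials in a split exact complex.

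The proof in \cite{BDK3} constructs these complexes and finds all singular vectors of the tensor modules. It then determines the lattices of submodules, by two different inductions according to the action of $c$. In the present paper, Darboux coordinates first reduce the problem to induced modules $M_\la(U)$ over the Poisson algebra, where $\la$ is the value of $c$. After that, three observations suffice, and each holds for all $\la$.
\begin{itemize}
\item If $U$ is non-trivial, every non-zero submodule of $M_\la(U)$ contains a copy of $U$ (Lemma \ref{lkey}). This comes from one substitution in a closed formula for the action, which also proves irreducibility when $U\not\simeq R_n$.
\item For $n\ge1$, the module $M_\la(R_n)$ has a non-scalar endomorphism $Q$ with $Q^2=(n-N-1)\la\, Q$ (Proposition \ref{pQ}).
\item The multiplicity of $R_n$ in $M_\la(R_n)$ is at most two (Lemma \ref{lmult}). Hence every copy of $R_n$ generates the image of some $s+tQ$.
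\end{itemize}
The irreducible quotients of $M_\la(R_n)$ can then be read off from the algebra $\kk[Q]$. It is the algebra of dual numbers for $\la=0$, and it is $\kk\times\kk$ for $\la\neq0$.

Several ingredients have earlier sources. For $\la=0$, the classification at the level of the Lie algebra is due to Rudakov \cite{Ru}. The reduction to tensor modules follows the scheme of \cite{BDK1}. Lemma \ref{lkey} is a version of the argument with coefficients in \cite[Section 7.1]{BDK3}; the new point is that, combined with the other two observations, it settles the degenerate cases as well. Extracting the square of a long root vector from a quartic expression is familiar from modules over Hamiltonian vector fields on a torus \cite{FT,EP}. The operators $\di$ and $\delta$, whose product is $Q$, are the analogues for induced modules of Bernstein's $\mathfrak{osp}(1|2)$ operators on forms with values in a prequantum line bundle \cite{Be}. According to \cite[Section 2.5.3]{LS}, through which we know this work, Bernstein also proved the irreducibility of the kernel of $\delta$ on primitive forms; this is a counterpart of part of Proposition \ref{pnongraded}. For the related complexes in symplectic geometry, see \cite{E,TY,ES,TZ}.

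None of these results is assumed. Apart from textbook facts, we use only the construction of $\Hd$ and its annihilation algebra, and two general statements from \cite{BDK} that are recalled in Proposition \ref{pBDK}. The classification, including the absence of repetitions in the list, is Theorem \ref{tclass}.

\section{Preliminaries}

\subsection{The algebra $H^*$}
The dual $X=H^*$ is an algebra of formal power series in $2N$ variables. We write $x(0)=\langle x,1\rangle$ and denote the maximal ideal by $\mm$. The pairing with $\dd$ identifies $\mm/\mm^2$ with $\dd^*$. The formulas
\[
\langle\pa x,h\rangle=-\langle x,\pa h\rangle,\qquad \langle x\pa,h\rangle=-\langle x,h\pa\rangle\qquad(\pa\in\dd,\ h\in H)
\]
define commuting left and right actions of $\dd$ on $X$ by derivations. In particular, $(\pa x)(0)=(x\pa)(0)=-\langle x,\pa\rangle$.

Let $\chi\in\dd^*$ vanish on $[\dd,\dd]$, and set $\bar\pa=\pa-\chi(\pa)$. The algebra homomorphism $H\to\kk$ extending $-\chi$ is an invertible element $e^{-\chi}$ of $X$, and
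\begin{equation}\label{echi}
\pa e^{-\chi}=e^{-\chi}\pa=\chi(\pa)e^{-\chi}.
\end{equation}

\subsection{The Lie pseudoalgebra $\Hd$ and its modules}
Let $\omega$ be a non-degenerate $2$-form on $\dd$ with $\di\omega+\chi\wedge\omega=0$. Fix a basis $\{\pa_i\}$ of $\dd$, and let $(r^{ij})$ be the matrix inverse to $(\omega(\pa_i\wedge\pa_j))$. Then $L=\Hd$ is the free $H$-module $He$ with the pseudobracket $[e*e]=\sum r^{ij}(\bar\pa_i\otimes\bar\pa_j)\otimes_He$. Its \emph{annihilation algebra} $\cP=X\otimes_HL$ is the space $X$ with the Lie bracket
\begin{equation}\label{ebr}
[x,y]=\sum_{i,j}r^{ij}(x\bar\pa_i)(y\bar\pa_j),
\end{equation}
and its \emph{extended annihilation algebra} is $\tP=\dd\ltimes\cP$, where $[\pa,x]=\pa x$ (see \cite[Chapters 7 and 8]{BDK}). A $\tP$-module is \emph{conformal} if each of its vectors is killed by some $\mm^j\subset\cP$. Throughout, \emph{irreducible} modules over $L$ or $\cP$ are required to have a non-zero action.

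\begin{proposition}[{\cite[Proposition 9.1, Lemma 14.4]{BDK}; cf.\ \cite[Section 2.3]{BDK1}}]\label{pBDK}
\mbox{}

{\rm(i)} An $L$-module is the same thing as a conformal $\tP$-module. The correspondence preserves the underlying $H$-module, submodules and homomorphisms, and $L$ acts as zero if and only if $\cP$ does.

{\rm(ii)} Let $Y$ be a finite $L$-module in which no non-zero vector is killed by $\cP$. Then, for each $j$, the space of vectors killed by $\mm^j$ is finite dimensional.
\end{proposition}

We will also use the Cartan--Jacobson theorem: a solvable ideal of a finite-dimensional Lie algebra acts by scalars on every finite-dimensional simple module.

\subsection{Representations of the symplectic Lie algebra}
Let $V$ be the vector representation of $\spd=\mathfrak{sp}(\dd,\omega)$. We write weights in the usual coordinates, so that the highest weights are the integer sequences $\nu_1\ge\dots\ge\nu_N\ge0$. For $0\le n\le N$, the simple module $R_n=R(\pi_n)$ has highest weight $\pi_n=(1,\dots,1,0,\dots,0)$, with $n$ ones. It is the kernel of the contraction $\La^nV\to\La^{n-2}V$. The module $S^kV$ is simple with highest weight $k\pi_1$, and all finite-dimensional modules are self-dual (see \cite[Lectures 16 and 17]{FH}).

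\begin{lemma}\label{lmult}
For $0\le m,n\le N$, the multiplicity of $R_m$ in $S^kV\otimes R_n$ is at most one. It is zero unless $m=n$ and $k\in\{0,2\}$, or $|m-n|=1$ and $k=1$.
\end{lemma}
\begin{proof}
By self-duality, this is the multiplicity of $S^kV$ in $R_m\otimes R_n$. The case $m=n=0$ is clear, so we may assume $m\ge n$ and $m\ge1$. A highest weight vector of $R_m\otimes R_n$ is determined by its component along the highest weight line of $R_m$. Hence the multiplicity is at most that of the weight
\[
k\pi_1-\pi_m=(k-1,-1,\dots,-1,0,\dots,0)
\]
in $\La^nV$. A weight of $\La^nV$ has coordinates $0,\pm1$, of which $n-2i$ are non-zero for some $i\ge0$, and its multiplicity is one if $i=0$. So $k\le2$. Our weight has $m$ non-zero coordinates for $k=0,2$, which forces $m=n$. It has $m-1$ of them for $k=1$, which forces $m=n+1$. In both cases $i=0$.
\end{proof}

\section{The annihilation algebra of $\Hd$}

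\subsection{Darboux coordinates}
From now on, we let $f\in X$ stand for the element $fe^{-\chi}$ of $\cP$. This does not change the subspaces $\mm^j$. By \eqref{echi} and \eqref{ebr}, the brackets in $\tP$ become
\begin{equation}\label{epoisson}
\{f,g\}=e^{-\chi}\sum_{i,j}r^{ij}(f\pa_i)(g\pa_j),\qquad [\pa,f]=\pa f+\chi(\pa)f .
\end{equation}
The first of these is a Poisson bracket on $X$, non-degenerate at the origin. By the formal Darboux theorem, there is a complement $V$ to $\mm^2$ in $\mm$ such that $\{V,V\}\subset\kk$. (Indeed, let $\Omega_0+\Omega_j+\cdots$ be the corresponding closed $2$-form, where $\Omega_j$ has coefficients of degree $j\ge1$. By the Poincar\'e lemma, $-\Omega_j$ is the Lie derivative of $\Omega_0$ along a vector field $Z$ with coefficients of degree $j+1$. Then $\exp Z$ removes $\Omega_j$, and the successive changes of variables converge.) Thus
\[
\cP=\prod_{j\ge0}S^jV,\qquad \{S^iV,S^jV\}\subset S^{i+j-2}V,
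\]
and $(a,b)=\{a,b\}$ is a symplectic form on $V$. Using $V\simeq\dd^*\simeq\dd$, we identify the Lie algebra $S^2V$ with $\spd$. The center of $\cP$ is spanned by the constant function $1$, which we denote by $c$.

\subsection{The subalgebras $\dd'$ and $\cN$}
Let $\cE$ be the continuous operator on $\cP$ that acts on $S^jV$ as $1-j/2$. It is a derivation of the bracket, while $\cE-1$ is a derivation of the product.

\begin{lemma}\label{lhat}
For each $\pa\in\dd$, there is a unique $h_\pa\in\mm$ such that $\widehat\pa=\pa-h_\pa\in\tP$ acts on $\cP$ as $\chi(\pa)\cE$. The map $\pa\mapsto h_\pa$ induces a linear isomorphism $\dd\to\mm/\mm^2$, and
\begin{equation}\label{edprime}
[\widehat\pa,c]=\chi(\pa)c,\qquad [\widehat\pa,\widehat{\pa'}]=\widehat{[\pa,\pa']}+\omega(\pa\wedge\pa')c .
\end{equation}
\end{lemma}
\begin{proof}
The derivation $\ad\pa-\chi(\pa)\cE$ of the bracket sends $f$ to $\pa f-\chi(\pa)(\cE-1)f$, so it is also a derivation of the product. It is therefore a symplectic vector field, and by the Poincar\'e lemma it equals $\{h_\pa,\cdot\}$ for a unique $h_\pa\in\mm$. Evaluating at the origin, we get $\sum r^{ij}\langle h_\pa,\pa_i\rangle\langle f,\pa_j\rangle=-\langle f,\pa\rangle$ for all $f$. This means that $\langle h_\pa,\pa'\rangle=-\omega(\pa\wedge\pa')$, which proves the second claim.

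The first formula in \eqref{edprime} is clear. Next, the element
\[
[\widehat\pa,\widehat{\pa'}]-\widehat{[\pa,\pa']}=[\pa',h_\pa]-\chi(\pa)\cE h_{\pa'}+h_{[\pa,\pa']}\in\cP
\]
is central in $\cP$, because both terms on the left act on $\cP$ as zero. Its constant term is $(\pa'h_\pa)(0)=\omega(\pa\wedge\pa')$.
\end{proof}

Thus $c$ and the elements $\widehat\pa$ span a subalgebra $\dd'$, which is the extension of $\dd$ by $\kk c$ given by \eqref{edprime}. Set $\cN=\dd'+\mm^2$. This is a subalgebra of $\tP$ in which $\mm^j$ is an ideal for every $j\ge2$. Since $\cE$ vanishes on $S^2V$, we have a direct sum of Lie algebras $\cN/\mm^3=\dd'\oplus\spd$. Since $\pa\equiv h_\pa$ modulo $\cN$, we have direct sums of vector spaces
\begin{equation}\label{edec}
\tP=V\oplus\cN=\dd\oplus\cN .
\end{equation}
It follows that $\cN$ is the normalizer of $\mm^2$ in $\tP$. The image of $\dd'$ in $\cN/\mm^3$ is the centralizer of $\mm^2/\mm^3$, so it does not depend on the choice of $V$.

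We extend $\chi$ to $\dd'$ by $\chi(c)=0$, and write $\Pi'_{t\chi}$ for the tensor product of a $\dd'$-module $\Pi'$ with the character $t\chi$. Let $\Pi'$ be finite dimensional and simple. By the Cartan--Jacobson theorem, $c$ acts on $\Pi'$ as a scalar $\la$. If $\la=0$, then $\Pi'$ is just a simple $\dd$-module. If $\la\ne0$, then taking traces in \eqref{edprime} shows that $\chi=0$ and $\omega$ is exact.

\section{Tensor modules}

In what follows, $\Pi'$ is a finite-dimensional simple $\dd'$-module, $\la$ is the value of $c$ on it, and $U$ is a finite-dimensional $\spd$-module.

\begin{definition}
The \emph{tensor module} $\cV(\Pi',U)$ and the $\cP$-module $M_\la(U)$ are
\[
\cV(\Pi',U)=\Ind_{\cN}^{\tP}(\Pi'\boxtimes U),\qquad M_\la(U)=\Ind_{\kk c+\mm^2}^{\cP}U,
\]
where $\mm^3$ acts as zero and $c$ acts as $\la$ on the inducing modules. A vector in a $\cP$-module is \emph{singular} if it is killed by $\mm^3$.
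\end{definition}

Homomorphisms $M_\la(U)\to M_\la(U')$ correspond to $\spd$-maps from $U$ to the space of singular vectors of $M_\la(U')$. In particular, $M_\la$ is a functor of $U$, and it is exact.

\subsection{Filtration of $M_\la(U)$}
Let $M=M_\la(U)$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization gives an isomorphism of $\spd$-modules
\begin{equation}\label{ePBW}
M=\bigoplus_{k\ge0}M^k,\qquad M^k\simeq S^kV\otimes U .
\end{equation}
In particular, $M$ is completely reducible over $\spd$. The vectors of $M^0=U$ are called \emph{constant}. Put $\fil^kM=M^0+\dots+M^k$. The identity $f\cdot a\cdot v=a\cdot f\cdot v+\{f,a\}\cdot v$ for $a\in V$ shows, by induction on $k$, that
\begin{equation}\label{efil}
\mm^j\cdot\fil^kM\subset\fil^{k+2-j}M .
\end{equation}
Hence $\gr M$ is a graded $\cP$-module, on which $S^jV$ acts with degree $2-j$ and $c$ acts as zero. It is free over $S(V)$ on the space $U$ of singular vectors, so
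\[
\gr M_\la(U)=M_0(U).
\]
Consequently, if $W$ is a submodule of $M_\la(U)$, then $\gr W$ is a graded submodule of $M_0(U)$, and it is isomorphic to $W$ over $\spd$.

The action on $M_0(U)=S(V)\otimes U$ is given by a closed formula. View $a\in V$ as the linear function $\xi\mapsto(\xi,a)$ on $V$, so that $M_0(U)$ is the space of polynomial maps $v\colon V\to U$. For $b\in V$, let $F_b$ be the operator by which $b^2/2\in\spd$ acts on $U$. These operators span the image of $\spd$ in $\End U$.

\begin{lemma}\label{lexp}
The power series $e^b\in\cP$ acts on $M_0(U)$ by
\begin{equation}\label{eexp}
(e^b\cdot v)(\xi)=\bigl((\xi,b)+F_b\bigr)\,v(\xi+b).
\end{equation}
\end{lemma}
\begin{proof}
This holds for constant $v$, which is killed by $c$ and $\mm^3$. If it holds for $v$, then it holds for $a\cdot v$ with $a\in V$, since $\{e^b,a\}=(b,a)e^b$ and $(\xi+b,a)=(\xi,a)+(b,a)$.
\end{proof}

\subsection{Reduction to the Poisson algebra}

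\begin{proposition}\label{psep}
{\rm(i)} We have $\cV(\Pi',U)=\Pi'\otimes M$, where $M=M_\la(U)$. Here $\cP$ acts on the second factor, and $\dd'$ acts on $\Pi'\otimes M^k$ through the module $\Pi'_{k\chi/2}$ on the first factor. Moreover, $\cV(\Pi',U)$ is a finite $L$-module.

{\rm(ii)} The submodules of $\cV(\Pi',U)$ are the spaces $\Pi'\otimes W$, where $W$ is a submodule of $M$, required to be graded if $\chi\neq0$.

{\rm(iii)} Every finite irreducible $L$-module is a quotient of some $\cV(\Pi',U)$ with $U$ simple.
\end{proposition}
\begin{proof}
(i) The description of the action follows from $\tP=V\oplus\cN$, from $\cP\cap\cN=\kk c+\mm^2$, and from $[y,a]=\frac12\chi(y)a$ for $y\in\dd'$, $a\in V$. The module is conformal by \eqref{efil}, and it is free of finite rank over $H$ because $\tP=\dd\oplus\cN$.

(ii) The simple modules $\Pi'_{k\chi/2}$ coincide if $\chi=0$. If $\chi\neq0$, they are pairwise non-isomorphic, as their traces differ. By Schur's lemma, the $\dd'$-submodules are thus the spaces $\Pi'\otimes W$, where $W$ is a subspace of $M$, graded if $\chi\ne0$. It remains to note that $\tP=\dd'+\cP$.

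(iii) Let $Y$ be finite and irreducible. The vectors killed by $\cP$ form a proper submodule, which must be zero. By Proposition \ref{pBDK}, for large $j$ the vectors killed by $\mm^j$ form a non-zero finite-dimensional module over $\cN/\mm^j$. Choose a simple submodule $R$ in it. The nilpotent ideal $\mm^3/\mm^j$ acts on $R$ by scalars, and these vanish because $S^iV=\{S^2V,S^iV\}$ for $i\ge3$. So $R$ is a simple module over $\dd'\oplus\spd$, that is, $R=\Pi'\boxtimes U$. The resulting map $\cV(\Pi',U)\to Y$ is non-zero, hence surjective.
\end{proof}

\section{Tensor modules of de Rham type}

\subsection{The operators $\di$ and $\delta$}
For $b\in V$, let $\ep_b$ be exterior multiplication by $b$ on $\La V$, and let $\iota_b$ be the odd derivation of $\La V$ with $\iota_ba=(b,a)$ for $a\in V$. Then
\[
\iota_a\ep_b+\ep_b\iota_a=(a,b),\qquad F_b=\ep_b\iota_b=-\iota_b\ep_b \quad\text{on }\La V.
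\]
Choose bases $\{a_i\}$, $\{a^i\}$ of $V$ with $(a^i,a_j)=\delta^i_j$, so that $\sum(b,a_i)a^i=\sum(a^i,b)a_i=b$. The contraction $C=\frac12\sum\iota_{a_i}\iota_{a^i}$ commutes with $\spd$ and with all $\iota_b$, and $[C,\ep_b]=\iota_b$. We use the same letter for the induced endomorphism of $M_\la(\La V)$. Its kernel in $M_\la(\La^nV)$ is $M_\la(R_n)$ for $0\le n\le N$.

\begin{lemma}\label{losp}
The formulas
\[
\di u=\sum_i a_i\cdot\ep_{a^i}u,\qquad \delta u=\sum_i a_i\cdot\iota_{a^i}u\qquad(u\in\La V)
\]
define endomorphisms of the $\cP$-module $M_\la(\La V)$. They satisfy $[C,\di]=\delta$, $[C,\delta]=0$, and
\begin{equation}\label{eosp}
\delta^2=\la C,\qquad \di\delta+\delta\di=(n-N)\la\quad\text{on }M_\la(\La^nV).
\end{equation}
\end{lemma}
\begin{proof}
Both formulas are $\spd$-equivariant, so we must check that $\di u$ and $\delta u$ are singular. They are killed by $\mm^4$, by \eqref{efil}. The space $S^3V$ is spanned by cubes, and $\{b^3,a_i\}=3(b,a_i)b^2$. Hence it suffices to observe that
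\[
b^3\cdot\di u=6F_b\ep_bu=0,\qquad b^3\cdot\delta u=6F_b\iota_bu=0 .
\]

The relations can be checked on the constant vectors $u$, and those with $[C,\cdot\,]$ are immediate. If $T$ is a skew-symmetric bilinear map from $V\times V$ to $\End\La V$, then
\[
\sum_{i,j}a_j\cdot a_i\cdot T(a^i,a^j)u=\frac\la2\sum_{i,j}(a_j,a_i)\,T(a^i,a^j)u=\frac\la2\sum_jT(a_j,a^j)u .
\]
For $T(x,y)=\iota_x\iota_y$, this reads $\delta^2u=\la Cu$. For
\[
T(x,y)=\ep_x\iota_y+\iota_x\ep_y=\ep_x\iota_y-\ep_y\iota_x+(x,y),
\]
the left side is $(\di\delta+\delta\di)u$, while $\sum_jT(a_j,a^j)=n+n-2N$ on $\La^nV$.
\end{proof}

\subsection{The endomorphism $Q$}
Let $1\le n\le N$. Since $[C,\delta]=0$, the operator $\delta$ restricts to a map $\delta_n$ as below. Following $\di$ by the $\spd$-equivariant projection $\La^nV\to R_n$, we get a map $\di_n$ in the other direction:
\[
\delta_n\colon M_\la(R_n)\to M_\la(R_{n-1}),\qquad \di_n\colon M_\la(R_{n-1})\to M_\la(R_n).
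\]
Set
\[
Q_n=\di_n\delta_n,\qquad \kappa_n=(n-N-1)\la .
\]
Note that $\kappa_n=0$ if and only if $\la=0$. For $\la=0$, the maps $\di_n$ and $\delta_n$ are homogeneous of degree one.

\begin{proposition}\label{pQ}
Let $1\le n\le N$.

{\rm(i)} The endomorphism $Q_n$ is not a scalar, and $Q_n^2=\kappa_nQ_n$.

{\rm(ii)} Every $\spd$-map $R_n\to M_\la(R_n)$ is the restriction of $s+tQ_n$ for some $s,t\in\kk$. In particular, $\End_\cP M_\la(R_n)=\kk\oplus\kk Q_n$.
\end{proposition}
\begin{proof}
(i) On $M_\la(R_n)$ we have $\delta^2=\la C=0$, and hence $C\di\delta=\di\delta C+\delta^2=0$. So $\di\delta$ preserves $M_\la(R_n)$, and $Q_n=\di\delta$ there. By \eqref{eosp},
\[
Q_n^2=\di(\delta\di)\delta=\di(\kappa_n-\di\delta)\delta=\kappa_nQ_n .
\]
For $u\in R_n$, the image of $Q_nu$ in $\gr^2M_\la(R_n)$ is the map $\xi\mapsto\ep_\xi\iota_\xi u=F_\xi u$. It is non-zero for $u\ne0$, so $Q_n$ is not a scalar.

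(ii) By \eqref{ePBW} and Lemma \ref{lmult}, the space of such maps has dimension at most two. The restrictions of $1$ and $Q_n$ are linearly independent.
\end{proof}

\section{Submodules of tensor modules}

\subsection{Irreducibility in the non-degenerate case}
For $u\in U$, define $\psi(u)\in M_0(U)$ by $\psi(u)(\xi)=F_\xi u$. The map $\psi$ is $\spd$-equivariant, and it is injective if $U$ is simple and non-trivial.

\begin{lemma}\label{lkey}
Let $U$ be simple and non-trivial, and let $W$ be a non-zero submodule of $M_\la(U)$. Then $\gr W\supset\psi(U)$. In particular, $W$ contains an $\spd$-submodule isomorphic to $U$.
\end{lemma}
\begin{proof}
Take $0\ne v\in\gr W$ and $\mu\in V$ with $v(\mu)\neq0$. By \eqref{eexp}, $e^b\cdot v$ is a polynomial in $b$. Its values lie in $\gr W$, hence so do its coefficients. As $\gr W$ is closed under multiplication by polynomials in $\xi$, we stay in $\gr W$ if we substitute $b=\mu-\xi$. The result is
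\[
\xi\mapsto\bigl((\xi,\mu)+F_{\mu-\xi}\bigr)v(\mu).
\]
Its component of degree two is $\psi(v(\mu))\neq0$. Thus $\gr W$ meets the simple $\spd$-module $\psi(U)$ non-trivially, and so contains it.
\end{proof}

\begin{lemma}\label{lsing}
In an irreducible graded quotient of $M_0(U)$, every singular vector has degree zero.
\end{lemma}
\begin{proof}
The homogeneous components of a singular vector are singular. The singular vectors of degree $k$ form an $\spd$-module, so the submodule they generate is spanned by them over $S(V)$ and lies in degrees $\ge k$. For $k>0$ it is proper, hence zero.
\end{proof}

\begin{proposition}\label{pgeneric}
Let $U$ be simple and not isomorphic to any of $R_0,\dots,R_N$. Then $M_\la(U)$ is irreducible, and all its singular vectors are constant.
\end{proposition}
\begin{proof}
The highest weight $\nu$ of $U$ has $\nu_1\ge2$. If $b$ is a highest weight vector of $V$, then $b^2/2$ is a root vector for the long root $2\pi_1$, whose coroot takes the value $\nu_1$ on $\nu$. By the theory of $\mathfrak{sl}_2$, there is $u\in U$ with $F_b^2u\neq0$.

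Let $W$ be a non-zero submodule. By Lemma \ref{lkey}, $\gr W$ contains $e^{tb}\cdot\psi(u)$ for all $t\in\kk$. By \eqref{eexp}, this is a polynomial in $t$ in which $t^4$ has the coefficient $F_b^2u$. So $\gr W$, and hence $W$, contains a non-zero constant vector, and $W=M_\la(U)$. Finally, the leading term of a singular vector is singular in the irreducible module $M_0(U)$, so it is constant by Lemma \ref{lsing}.
\end{proof}

\subsection{The degenerate case}
Let $1\le n\le N$. A copy of $R_n$ in $M_\la(R_n)$ is the image of the constant vectors under some $s+tQ_n\neq0$, so it generates $\im(s+tQ_n)$. Lemma \ref{lkey} now gives the following.

\begin{corollary}\label{ckey}
Every non-zero submodule of $M_\la(R_n)$, $1\le n\le N$, contains $\im Q_n$ or $\im(Q_n-\kappa_n)$.
\end{corollary}
\begin{proof}
It contains $\im(s+tQ_n)$ with $(s,t)\ne(0,0)$. If $s=0$, this is $\im Q_n$. If $s\neq0$, it contains $\im(Q_n-\kappa_n)$, because $(s+tQ_n)(Q_n-\kappa_n)=s(Q_n-\kappa_n)$.
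\end{proof}

\begin{proposition}\label{pgraded}
For $0\le n\le N$, the module $M_0(R_n)$ has a unique maximal submodule, which is graded. If $n\ge1$, it is $\ker Q_n$, and the quotient $\im Q_n$ is irreducible. If $n=0$, the action of $\cP$ on the quotient is zero.
\end{proposition}
\begin{proof}
Let $n\ge1$ and $Q=Q_n$, so that $Q^2=0$. By Corollary \ref{ckey}, $\im Q$ is irreducible. Suppose that a submodule $W$ is not contained in $\ker Q$. Then $Q(W)=\im Q$. By complete reducibility, the $\spd$-map $Q\colon R_n\to\im Q$ lifts to a map $R_n\to W$. By Proposition \ref{pQ}(ii), the lift has the form $1+tQ$. Since $1+tQ$ is invertible, $W=M_0(R_n)$.

The module $M_0(R_0)=S(V)$ maps onto the one-dimensional module with zero action, and the kernel is its part of positive degree. A submodule not contained in this kernel contains a non-zero $\spd$-invariant vector. Such a vector is constant, so the submodule is everything.
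\end{proof}

For $\la\neq0$, put $S_{\la,0}=M_\la(R_0)$ and $S_{\la,n}=\im(Q_n-\kappa_n)\subset M_\la(R_n)$ for $1\le n\le N$.

\begin{proposition}\label{pnongraded}
Let $\la\ne0$. The modules $S_{\la,0},\dots,S_{\la,N}$ are irreducible and pairwise non-isomorphic. For $1\le n\le N$, we have
\[
M_\la(R_n)=\im Q_n\oplus S_{\la,n},\qquad \im Q_n=\im\di_n\simeq S_{\la,n-1}.
\]
\end{proposition}
\begin{proof}
Let $W$ be a non-zero submodule of $S_{\la,0}$. Then $\gr W$ is a non-zero $\spd$-stable graded ideal of $S(V)$. It contains some $S^kV$, so $W$ has finite codimension. The commutator $c=\{a^1,a_1\}$ has trace zero on $S_{\la,0}/W$ and acts as $\la\ne0$, so $W=S_{\la,0}$.

For $n\ge1$, the operator $Q_n/\kappa_n$ is an idempotent different from $0$ and $1$. This gives the direct sum decomposition, and both summands are irreducible by Corollary \ref{ckey}.

For $n\ge2$, the module $R_{n-2}$ does not occur in $M_\la(R_n)$, by Lemma \ref{lmult}. Hence $\di_n\di_{n-1}=0$, and $\di_n$ kills $\im Q_{n-1}$. So $\im\di_n=\di_n(S_{\la,n-1})$ for all $n\ge1$. This quotient of an irreducible module contains $\im Q_n\neq0$, whence $\im Q_n=\im\di_n\simeq S_{\la,n-1}$.

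Suppose that $S_{\la,m}\simeq S_{\la,n}$ with $m<n$. Then there is a non-zero homomorphism $M_\la(R_m)\to M_\la(R_n)$, so $m=n-1$ by Lemma \ref{lmult}. But then $M_\la(R_n)\simeq S_{\la,n}\oplus S_{\la,n}$ has a non-commutative algebra of endomorphisms, contrary to Proposition \ref{pQ}(ii).
\end{proof}

\begin{corollary}\label{clist}
For fixed $\la$, the irreducible quotients of the modules $M_\la(U)$ with $U$ simple are the following, and they are pairwise non-isomorphic:
\begin{itemize}
\item $M_\la(U)$, where $U\not\simeq R_0,\dots,R_N$;
\item $M_0(R_n)/\ker Q_n$, where $1\le n\le N$, if $\la=0$;
\item $S_{\la,n}$, where $0\le n\le N$, if $\la\neq0$.
\end{itemize}
\end{corollary}
\begin{proof}
The list is complete by Propositions \ref{pgeneric}, \ref{pgraded} and \ref{pnongraded}. In the first two cases, the singular vectors form the $\spd$-module $U$ or $R_n$, by Proposition \ref{pgeneric} and Lemma \ref{lsing}. So these modules are distinct. The singular vectors of $S_{\la,n}$ include a copy of $R_n$, so it is not of the first kind, and the $S_{\la,n}$ are distinct by Proposition \ref{pnongraded}.
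\end{proof}

\section{Classification of finite irreducible modules over $\Hd$}

By Proposition \ref{psep}(i), for $1\le n\le N$ we have non-zero homomorphisms of $L$-modules
\begin{align*}
D^n_{\Pi'}=\id\otimes\di_n&\colon\cV(\Pi'_{\chi/2},R_{n-1})\to\cV(\Pi',R_n),\\
D^{2N-n+1}_{\Pi'}=\id\otimes\delta_n&\colon\cV(\Pi'_{\chi/2},R_n)\to\cV(\Pi',R_{n-1}).
\end{align*}
When $\la\ne0$, so that $\chi=0$, we also have the endomorphism $D^R_{\Pi'}=\id\otimes(Q_N-\kappa_N)$ of $\cV(\Pi',R_N)$. These maps have an intrinsic description.

\begin{lemma}\label{lunique}
Up to a scalar, $D^n_{\Pi'}$ and $D^{2N-n+1}_{\Pi'}$ are the only homomorphisms between the indicated modules. For $\la\neq0$, up to a scalar, $D^R_{\Pi'}$ is the only endomorphism of $\cV(\Pi',R_N)$ that vanishes on $\im D^N_{\Pi'}$.
\end{lemma}
\begin{proof}
Let $|m-n|=1$. By Lemma \ref{lmult} and Proposition \ref{psep}(i), the $R_m$-isotypic component of $\cV(\Pi',R_n)$ is at most one copy of the simple $\dd'\oplus\spd$-module $\Pi'_{\chi/2}\boxtimes R_m$. The first claim follows from Schur's lemma. If $\la\neq0$, then Schur's lemma and Proposition \ref{pQ}(ii) show that every endomorphism of $\cV(\Pi',R_N)$ is $\id\otimes(s+tQ_N)$. It vanishes on $\im D^N_{\Pi'}=\Pi'\otimes\im Q_N$ if and only if $s=-t\kappa_N$.
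\end{proof}

\begin{theorem}\label{tclass}
Every non-trivial finite irreducible $\Hd$-module is isomorphic to exactly one of the following modules, all of which are finite and irreducible. Here $\Pi$, $\Pi'$ and $U$ run over the isomorphism classes of finite-dimensional simple modules over $\dd$, $\dd'$ and $\spd$, respectively.
\begin{enumerate}
\item[(i)] The tensor modules $\cV(\Pi',U)$, where $U\not\simeq R(\pi_n)$ for all $0\le n\le N$.
\item[(ii)] The images of the compositions
\[
D^n_{\Pi}\,D^{2N-n+1}_{\Pi_{\chi/2}}\colon\cV(\Pi_\chi,R(\pi_n))\to\cV(\Pi,R(\pi_n)),\qquad 1\le n\le N .
\]
\item[(iii)] The modules $\im D^n_{\Pi'}$, where $1\le n\le N$ and $c$ acts non-trivially on $\Pi'$.
\item[(iv)] The modules $\im D^R_{\Pi'}$, where $c$ acts non-trivially on $\Pi'$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\chi\ne0$, then $\la=0$, and for simple $U$ the module $M_0(U)$ has a unique maximal submodule, which is graded (Propositions \ref{pgeneric} and \ref{pgraded}). Thus in all cases Proposition \ref{psep} shows that the finite irreducible $L$-modules are exactly the quotients $\Pi'\otimes S$ of $\Pi'\otimes M_\la(U)$, where $S$ is a module from Corollary \ref{clist}.

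The isomorphism class of $\Pi'\otimes S$ determines the pair $(\Pi',S)$. Indeed, over $\cP$ it is a sum of copies of $S$. Over $\dd'$ it is a sum of modules $\Pi'_{k\chi/2}$ with $k\ge0$, among which $k=0$ occurs. This determines $\Pi'$, because for $\chi\neq0$ the modules $\Pi'_{t\chi}$, $t\in\kk$, are pairwise non-isomorphic.

It remains to match the pairs $(\Pi',S)$ with the list. The pairs with $S=M_\la(U)$ from the first line of Corollary \ref{clist} give (i). The composition in (ii) is $\id\otimes Q_n$, so its image is isomorphic to $\Pi_\chi\otimes(M_0(R_n)/\ker Q_n)$, and $\Pi\mapsto\Pi_\chi$ permutes the simple $\dd$-modules. Finally, for $\la\ne0$, Proposition \ref{pnongraded} gives $\im D^n_{\Pi'}\simeq\Pi'\otimes S_{\la,n-1}$ and $\im D^R_{\Pi'}=\Pi'\otimes S_{\la,N}$.
\end{proof}

\begin{remark}
Theorem \ref{tclass} is \cite[Theorem 11.1]{BDK3}, with the same labels. Our $\cV(\Pi',U)$ is the tensor module of \cite[Section 6.3]{BDK3}, which is presented there both by a formula for the pseudoaction and as the module induced from the normalizer $\cN$. For trivial action of $c$, the statement in \cite{BDK3} uses the differentials
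\[
\di^n_{\Pi_{\phi+n\chi/2}}\qquad\text{and}\qquad \di^{2N-n+1}_{\Pi_{\phi+(2N-n+2)\chi/2}},\qquad \phi=-N\chi+\operatorname{tr}\ad,
\]
of twisted conformally symplectic pseudo de Rham complexes. They are non-zero homomorphisms with the same sources and targets as $D^n_\Pi$ and $D^{2N-n+1}_{\Pi_{\chi/2}}$, so by Lemma \ref{lunique} they are multiples of these maps. The same lemma identifies the maps $D^n_{\Pi'}$ and $D^R_{\Pi'}$ of \cite[Section 10]{BDK3} with ours, up to non-zero scalars.
\end{remark}

\end{document}
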